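\documentclass{article}
\usepackage{amssymb, amsmath, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pf}{\noindent\emph{[Proof]}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\title{A knot bounding a grope of infinite class is trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conant proved that a knot bounding an embedded grope of class $n$ is $\lceil n/2\rceil$-trivial. Hence a knot bounding a grope of infinite class has the finite type invariants of the unknot. We prove that such a knot is the unknot, in any compact $3$-manifold. This establishes, for compact manifolds, Freedman's conjecture that there is no infinite grope with incompressible stages. We also show that a single finite grope often suffices. The genus one gropes on a nontrivial knot have bounded class. The symmetric gropes on it, of any genus, have height at most linear in the size of a triangulation of its exterior. If the knot is small, then all gropes on it have bounded class.
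\end{abstract}

\section{Introduction}

\subsection{Origins}
A grope of class $n$ is a $2$-complex, assembled from surfaces, which exhibits its boundary as an element of the $n$th term of the lower central series. The higher the class, the more the grope resembles a disk, and one may ask how much knotting its boundary can retain. Conant [C1] proved that a knot in $S^3$ bounding an embedded grope of class $n$ is $\lceil n/2\rceil$-trivial: no finite type invariant of degree at most $\lceil n/2\rceil$ tells it from the unknot. He also showed that this degree is optimal.

The theorem leaves open whether such a knot eventually \emph{is} the unknot. Two conjectures of Freedman, recorded in [C1, \S1.4], address this. The first says that a nontrivial knot cannot bound gropes of arbitrarily large class. The second says that a $3$-manifold cannot contain an infinite grope whose stages are all incompressible. We prove the second for gropes of infinite class in compact manifolds; it fails in open ones. We prove the first in several cases.

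\subsection{Gropes}
We work in the PL category. A circle is a grope of class $1$. Any other grope $G$ has a \emph{bottom stage}, which is a compact connected orientable surface of positive genus with one boundary circle $\partial G$. This surface carries a symplectic basis of curves $\alpha_i,\beta_i$, to which gropes $A_i,B_i$ are attached along their boundaries, and
$${\rm class}(G)=\min_i\big({\rm class}(A_i)+{\rm class}(B_i)\big).$$
The bottom stage has \emph{level} $1$, and the stages attached to a stage of level $k$ have level $k+1$. A grope has \emph{genus one} if all its stages do. A circle is \emph{symmetric of height} $0$, and $G$ is symmetric of height $h$ if all $A_i,B_i$ are symmetric of height $h-1$. The class is then $2^h$.

All gropes below are embedded. A \emph{grope of infinite class} is an increasing union of gropes whose classes tend to infinity, each obtained from the previous one by attaching stages to bare basis curves. We put no restriction on the shape, on the genera, or on how the stages accumulate.

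Throughout, $X$ is a compact $3$-manifold and $\lambda\subset\partial X$ is a simple closed curve. We say that $\lambda$ bounds $G$ if $G\cap\partial X=\partial G=\lambda$. By Dehn's lemma, $\lambda$ bounds a disk if and only if it is null-homotopic in $X$. A knot $K$ bounding a grope in a compact manifold $Y$ is a special case. Take $X$ to be the exterior of $K$, identify $Y\setminus K$ with the complement of the new boundary torus in $X$, and let $\lambda$ be the longitude given by the bottom stage.

\subsection{The work of Conant, Teichner and others}
Later work has made the finite type consequences of a grope much more precise. Conant and Teichner [CT] identified grope cobordism with an equivalence relation generated by clasper surgeries. Garoufalidis and Teichner [GT] used the $2$-loop part of the Kontsevich integral to obstruct gropes of class $3$. Conant [C2] found the leading term of the rational Kontsevich integral on the boundary of a genus one grope. Kalfagianni and Lin [KL] had earlier treated regular Seifert surfaces with immersed higher stages. To pass from results of this kind to Freedman's conjectures, one would need finite type invariants to detect the unknot.

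A recent preprint of Carmi and Cohen [CC] announces that they do, by way of the Jones polynomial. Together with [C1], this would give the first conjecture for knots in $S^3$. We have not verified that argument and make no use of it. It does not address other $3$-manifolds, which are covered by (A)--(C) below.

\subsection{From $n$-trivial to trivial}
Suppose that $\lambda$ does not bound a disk in $X$. We prove the following.
\begin{itemize}
\item[(A)] $\lambda$ bounds no grope of infinite class (Theorem \ref{main}).
\item[(B)] If $X$ is orientable and irreducible, the genus one gropes bounded by $\lambda$ have bounded class (Theorem \ref{genusone}).
\item[(C)] If $X$ is orientable, a symmetric grope bounded by $\lambda$, with stages of any genus, has height at most $3t+1$. Here $t$ is the number of tetrahedra in any triangulation for which $\lambda$ crosses each edge at most once. Theorem \ref{height} gives a bound of this kind for other shapes as well.
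\item[(D)] If $X$ is the exterior of a small knot in $S^3$, then all gropes bounded by $\lambda$ have bounded class (Theorem \ref{small}).
\end{itemize}
In each case the conclusion ``$\lceil n/2\rceil$-trivial'' of [C1] becomes ``trivial'' once the grope is large enough. We do not prove the first conjecture in full. The case of an arbitrary knot together with finite gropes of arbitrary shape and genus is not settled here.

\subsection{The work of Haken and McMillan}
Neighborhoods of the successive levels of a grope are bounded by disjoint surfaces. After compression, most of these become parallel, by the counting argument of Kneser and Haken [H]. McMillan [M1, M2] used this scheme to study acyclic compact subsets of $3$-manifolds. The observation that homological conditions on nested submanifolds survive compression comes from his work.

For (C) a homological condition is enough. For (A) we use instead the loops killed by every homomorphism to a finite $2$-group. A theorem of Gruenberg [Gr] on free products makes the resulting condition stable under compression.

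\subsection{Synopsis}
In section 2 we associate a nest of submanifolds to a grope of infinite class. In section 3 we introduce the move used to simplify it. Section 4 proves the main theorem (A). Section 5 deduces (B) from it. Section 6 proves (C) and (D), and section 7 discusses how far the results can be sharpened.

\section{Standard position and the nest of a grope}

\subsection{Cutting along the stages}
\begin{definition}
A \emph{grope hierarchy} for $(X,\lambda)$ is an infinite sequence of pairs $(M_k,c_k)$ with $(M_0,c_0)=(X,\lambda)$, such that for each $k\geq1$:
\begin{enumerate}
\item $c_{k-1}$ is the boundary of a compact properly embedded surface $\Sigma_k\subset M_{k-1}$, each of whose components is orientable with one boundary circle;
\item $M_k$ is $M_{k-1}$ cut open along $\Sigma_k$;
\item $c_k\subset\partial M_k$ is a lift of a system of curves in $\Sigma_k$ consisting of one curve from each dual pair of a symplectic basis.
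\end{enumerate}
\end{definition}

\begin{lemma}\label{hier}
If $\lambda$ bounds a grope of infinite class, then $(X,\lambda)$ has a grope hierarchy.
\end{lemma}

\pf For each dual pair on the bottom stage, at least one of the two attached gropes has infinite class. Keep one such grope and discard the other. Repeat this inside each grope that was kept, and let $\Sigma_k$ be the union of the remaining stages of level $k$. Now cut along $\Sigma_1,\Sigma_2,\ldots$ in turn. A stage meets the lower ones only along its boundary, so it survives these cuts until its own turn comes.\done

\subsection{Nests}
A \emph{nest} is a sequence $N_1\subset N_2\subset\cdots$ of compact $3$-dimensional submanifolds of $X$, such that $N_1$ is a neighborhood of $\partial X$ and each $N_{a+1}$ is a neighborhood of $N_a$. The frontier $F_a$ of $N_a$ is a closed two-sided surface, possibly disconnected. We write
$$Z_{a,b}=\overline{N_b\setminus N_a},\qquad Z_a=\bigcup_{b>a}Z_{a,b},\qquad N_\infty=\bigcup_a N_a .$$

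\begin{definition}
A loop in a space is \emph{invisible} if it is killed by every homomorphism from the fundamental group of its component to a finite $2$-group. A nest is \emph{deep} if, for every $a$, the curve $\lambda$ becomes null-homotopic in $N_\infty$ when disks are attached along all the invisible loops of $Z_a$.
\end{definition}

An infinite subsequence of a deep nest is again a deep nest.

\begin{lemma}\label{nest}
If $(X,\lambda)$ has a grope hierarchy, then it has a deep nest.
\end{lemma}

\pf Identify $M_k$ with the closure of the complement, in $M_{k-1}$, of a regular neighborhood $R_k$ of $\partial M_{k-1}\cup\Sigma_k$. Put $N_a=R_1\cup\cdots\cup R_a$. This is a nest, and $Z_a=R_{a+1}\cup R_{a+2}\cup\cdots$.

The manifold $R_k$ contains $\Sigma_k$, together with annuli joining $c_k$ to half of its symplectic basis. So in $R_k$ each curve of $c_{k-1}$ is a product of commutators, each having an entry conjugate to a curve of $c_k$.

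Two inductions follow from this. First, $\lambda$ lies in the normal closure of the curves $c_a$ in $\pi_1N_a$. Second, for every $m$ and every $k\geq a$, each curve of $c_k$ lies in the $m$th term of the lower central series of the fundamental group of its component of $Z_a$. Finite $2$-groups are nilpotent, so the curves of $c_a$ are invisible in $Z_a$.\done

\section{Surgery along a disk and the reduction to normal surfaces}

\subsection{The move}
Let $\{F_i\}$ be a finite or countable family of compact, two-sided, properly embedded surfaces in $X$, each having a neighborhood that misses the others. Let $D\subset{\rm int}\,X$ be a disk transverse to each $F_i$, such that a neighborhood of $\partial D$ misses them all.

Split $X$ open along $D$ and insert a ball $B=D\times[-1,1]$. Formally, we take preimages under a map $X\to X$ collapsing $B$ onto $D$. This changes none of the homotopy types considered below. It lets us assume that every $F_i$ meets $B$ in $(F_i\cap D)\times[-1,1]$.

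Each circle $C$ of $D\cap\bigcup F_i$ bounds a disk $D_C\subset D$. Choose $\epsilon_C\in(0,1)$ to be a strictly decreasing function of the area of $D_C$. For every $C$, replace the annulus $C\times[-\epsilon_C,\epsilon_C]$ by the two disks $D_C\times\{\pm\epsilon_C\}$. Inner circles have larger $\epsilon_C$, so the resulting surfaces $F_i'$ are disjoint.

We call this move \emph{surgery along $D$}. When there is only one circle, we call it a \emph{compression}, whether or not the circle is essential. To surger along a disk with boundary on some $F_i$, we first extend the disk slightly past $F_i$.

By a \emph{region} we mean a compact $3$-dimensional submanifold whose frontier is a union of finitely many $F_i$, or an increasing union of such submanifolds. Finitely many of the $F_i'$ meet $B$ in disjoint disks, which cut $B$ into balls. So a region $W$ determines a region $W'$ for the new family which agrees with $W$ outside ${\rm int}\,B$. Each component of $W'\cap B$ is a ball or an increasing union of balls. Inclusions between regions are preserved, so a nest becomes a nest.

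\subsection{The effect on fundamental groups}
Let $W^\dagger$ be the space obtained by gluing $W$ and $W'$ along their common part $W\setminus{\rm int}\,B$. If $W_1\subset W_2$, then $W_1^\dagger\subset W_2^\dagger$.

\begin{lemma}\label{free}
The fundamental group of each component of $W^\dagger$ is the free product of a free group and the fundamental groups of the components of $W'$ that it contains. In particular, for a base point $x\in W\setminus B$, there is a homomorphism $r\colon\pi_1(W,x)\to\pi_1(W',x)$ which sends every loop outside $B$ to itself.
\end{lemma}

\pf We obtain $W^\dagger$ from $W'$ by attaching $P\times[-1,1]$, for each component $P$ of $W\cap D$, along its intersection with $\partial B$. That intersection has two components, or one if $P$ contains $\partial D$. Each of them carries the whole fundamental group of $P\times[-1,1]$. Each also lies in a component of $W'\cap B$, which is simply connected. By van Kampen's theorem, the attachment has the same effect as attaching an arc, or has no effect.

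To define $r$, include $W$ in $W^\dagger$ and kill the other free factors.\done

Call a group \emph{residually 2} if every nontrivial element survives in some finite $2$-group. We use two known facts. A free product of residually $2$ groups is residually $2$ [Gr]; in particular, free groups are. The fundamental group of a closed surface is residually $2$. Indeed, orientable surface groups are residually free [B], and a nonorientable one contains an orientable one with index two.

\begin{lemma}\label{stilldeep}
Surgery along a disk takes a deep nest to a deep nest.
\end{lemma}

\pf Fix $a$. Take the fundamental group of a component of $Z_a^\dagger$, and kill the invisible loops of $Z_a'$. By Lemma \ref{free}, the quotient is a free product of residually $2$ groups, so it is residually $2$. Hence every invisible loop of $Z_a^\dagger$ lies in the normal closure of the invisible loops of $Z_a'$.

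An invisible loop of $Z_a$ is invisible in $Z_a^\dagger$. Since the old nest is deep, $\lambda$ therefore lies in the normal closure, in $\pi_1N_\infty^\dagger$, of the invisible loops of $Z_a'$. Now retract $\pi_1N_\infty^\dagger$ onto the free factor given by the component of $N_\infty'$ containing $\lambda$. This fixes $\lambda$, and sends each of those loops to a conjugate of itself or to $1$.\done

\subsection{Normal position}
Triangulate $X$ with $t$ tetrahedra. Call a curve in $\partial X$ \emph{short} if it meets the $1$-skeleton, does so transversely, and crosses each edge at most once. Any two-sided simple closed curve is short for some triangulation, since it is parallel to a full subcomplex of one. The next lemma is the procedure of Kneser and Haken, in the form we need.

\begin{lemma}\label{normal}
Let $F_1,\ldots,F_k$ be disjoint compact two-sided properly embedded surfaces, each closed or bounded by a short curve. By compressions and isotopies fixing $\partial X$, their union can be turned into a normal surface together with spheres lying inside tetrahedra. All but at most $6t$ components of $X$ cut along the normal surface are $I$-bundles whose fibers end on the surface.
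\end{lemma}

\pf Among the families obtainable by these moves, minimize the number of points on edges, and then the number of circles in triangles. There are no such circles, since we could compress along an innermost one. Compress inside each tetrahedron until every piece is a disk or a sphere.

Suppose a disk piece meets an edge twice, and choose the closest such pair of points on that edge. No other piece meets the segment between them, since it would have to do so twice. The edge is not in $\partial X$, because the boundary curves are short. The segment and an arc in the piece cobound a disk in the tetrahedron whose interior misses the surfaces. Isotopy across that disk removes two points, a contradiction. So every disk piece is a normal triangle or quadrilateral.

The normal disks cut each tetrahedron into \emph{prisms}, lying between parallel disks, and at most six \emph{exceptional pieces}. A complementary component containing no exceptional piece is an $I$-bundle.\done

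The spheres inside tetrahedra only remove balls from these complementary components. This affects neither $\pi_1$ nor $H_1$, and we disregard them.

\section{The Main Theorem}

\begin{theorem}\label{main}
Let $X$ be a compact $3$-manifold and $\lambda\subset\partial X$ a simple closed curve. If $\lambda$ bounds a grope of infinite class, or more generally if $(X,\lambda)$ has a grope hierarchy, then $\lambda$ bounds a disk in $X$.

In particular, a knot in a compact $3$-manifold which bounds a grope of infinite class is trivial, and the bottom stage of any such grope is compressible.
\end{theorem}

The last assertion follows from the first by the loop theorem, since $\lambda$ is essential in the bottom stage.

We need two lemmas about nests. Call $F_a$ \emph{incompressible} if each of its components is $\pi_1$-injective in $X$; spheres are allowed. Call $Z_{a,b}$ \emph{substantial} if there is a component $S$ of $F_a$ for which $\pi_1S\to\pi_1Z_{a,b}$ has no left inverse. Here and below, the fundamental group of a region is that of the component containing $S$.

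\begin{lemma}\label{key}
Suppose that $\lambda$ is not null-homotopic, that the nest is deep, and that $F_a$ is incompressible. Then $Z_{a,b}$ is substantial for some $b>a$.
\end{lemma}

\pf Suppose not. Let $S$ be a component of $F_a$ and let $1\neq u\in\pi_1S$. Choose a homomorphism $\phi$ from $\pi_1S$ to a finite $2$-group with $\phi(u)\neq1$.

For each $b$, the set of extensions of $\phi$ to $\pi_1Z_{a,b}$ is nonempty, because there is a left inverse. It is finite, because $Z_{a,b}$ is compact. An inverse limit of nonempty finite sets is nonempty, so $\phi$ extends to $\pi_1Z_a$. Thus $u$ is not invisible in $Z_a$.

Let $Z_a^\natural$ be $Z_a$ with disks attached along all its invisible loops. We have just shown that every component of $F_a$ is $\pi_1$-injective in $Z_a^\natural$. It is also $\pi_1$-injective in $N_a$. So $N_a\cup_{F_a}Z_a^\natural$ is a graph of spaces with injective edge groups, and every component of $N_a$ is $\pi_1$-injective in it.

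Since the nest is deep, $\lambda$ is null-homotopic in this space. It is therefore null-homotopic in $N_a$, and so in $X$. This is a contradiction.\done

\begin{lemma}\label{persist}
If $F_a$ is incompressible and $Z_{a,b}$ is substantial, then both statements remain true after surgery along any disk.
\end{lemma}

\pf Every circle of $D\cap F_a$ is null-homotopic in $X$, so it bounds a disk in $F_a$. Let $S$ be a component of $F_a$ other than a sphere. Then $S$ becomes some spheres together with one surface $S'$. Both $S$ and $S'$ are obtained by capping off the same subsurface $S_0$, which lies outside ${\rm int}\,B$.

This gives an isomorphism $\pi_1S\cong\pi_1S'$. It is compatible with the maps to $\pi_1X$, so $F_a'$ is incompressible. It is also compatible with the homomorphism $r\colon\pi_1Z_{a,b}\to\pi_1Z_{a,b}'$ of Lemma \ref{free}. A left inverse for $S'$, composed with $r$, would thus be a left inverse for $S$.\done

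\noindent\emph{[Proof of Theorem \ref{main}]}
By Lemmas \ref{hier} and \ref{nest} there is a deep nest. Suppose that $\lambda$ is not null-homotopic. We claim that for every $k$ there is a deep nest in which $F_1,\ldots,F_k$ are incompressible and $Z_{1,2},\ldots,Z_{k,k+1}$ are substantial.

Assume this for $k-1$, and suppose that $F_k$ is not incompressible. Then some component of $F_1\cup\cdots\cup F_k$ fails to be $\pi_1$-injective in an adjacent complementary piece, and it must belong to $F_k$. The loop theorem [He] gives a disk whose boundary is essential in $F_k$ and whose interior misses $F_1\cup\cdots\cup F_k$. Perturb the later surfaces, within disjoint collars, to be transverse to this disk, and surger along it.

The nest stays deep by Lemma \ref{stilldeep}, and the earlier conditions persist by Lemma \ref{persist}. The surface $F_k$ undergoes one essential compression. This lowers the sum of $(2-\chi(S))^2$ over its components $S$, so after finitely many steps $F_k$ is incompressible. By Lemma \ref{key}, some $Z_{k,b}$ is substantial. Delete $N_{k+1},\ldots,N_{b-1}$ and renumber. This proves the claim.

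Now triangulate $X$ with $t$ tetrahedra, and take
$$k>6t+\dim H_1(X;\mathbb Z/2).$$
Apply Lemma \ref{normal} to $F_1,\ldots,F_{k+1}$. By Lemma \ref{persist}, the $k$ regions $Z_{i,i+1}$ remain substantial. So each of them has a component, adjacent to the normal surface, which is not a product $I$-bundle.

At most $6t$ of these components fail to be $I$-bundles. At most $\dim H_1(X;\mathbb Z/2)$ are twisted $I$-bundles. Indeed, each twisted bundle contains a loop crossing its zero section once, and these loops are independent in mod $2$ homology. This contradicts the choice of $k$.\done

\section{Gropes of genus one}

\begin{theorem}\label{genusone}
Let $X$ be compact, orientable and irreducible, and suppose that $\lambda$ does not bound a disk. Then there is an $n$ such that $\lambda$ bounds no genus one grope of class $n$ or more. In particular this holds for every nontrivial knot in $S^3$.
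\end{theorem}

The gropes of different classes may be unrelated to one another. We assemble a single hierarchy from them by means of a finiteness lemma. Its proof is a standard use of the $I$-bundle between parallel normal disks.

\begin{lemma}\label{finite}
Let $M$ be compact, orientable and irreducible, and let $c\subset\partial M$ be a simple closed curve which is not null-homotopic. Every punctured torus $\Sigma$ bounded by $c$ is $\pi_1$-injective. The triples $(M',\Sigma^+,\Sigma^-)$, consisting of $M$ cut along such a $\Sigma$ and the two copies of $\Sigma$, fall into finitely many homeomorphism types.
\end{lemma}

\pf An essential compression of $\Sigma$ would produce a disk bounded by $c$. So $\Sigma$ is $\pi_1$-injective.

Fix a triangulation, with $t$ tetrahedra, in which $c$ is short. Apply Lemma \ref{normal} to $\Sigma$. Every compression is inessential, so by irreducibility it changes $\Sigma$ only by an isotopy, apart from splitting off a sphere. We may therefore assume that $\Sigma$ is normal.

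Then $M'$ consists of prisms and at most $6t$ exceptional pieces. Each prism is fibered by intervals, and meets the other pieces in unions of fibers. No prism meets $\partial M$, because $c$ is short. Let $E$ be a regular neighborhood of the union of the exceptional pieces, chosen to meet each prism in a union of fibers. The rest of $M'$ is an $I$-bundle $L$ over a compact surface, attached to $E$ along its vertical boundary, which consists of annuli.

At most $t$ pieces meet along any segment of an edge. So $E$ is built from a number of cells bounded in terms of $t$. Hence there are finitely many possibilities for $E$, together with the division of $\partial E$ into the attaching annuli and the parts lying in $\Sigma^+$, $\Sigma^-$ and $\partial M$. In particular the number of annuli is bounded.

The horizontal boundary of $L$ is a subsurface of $\Sigma^+\sqcup\Sigma^-$. It has a bounded number of boundary circles, no closed component, and total genus at most two. So there are finitely many possibilities for $L$. Finally, up to isotopy there are only finitely many ways to glue one annulus to another.\done

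\noindent\emph{[Proof of Theorem \ref{genusone}]}
A \emph{chain of length $d$} is a genus one grope with exactly $d$ stages, one on each level. A genus one grope of class $n$ has a stage of level at least $\log_2n$, and the stages leading up to it form a chain.

Call a pair $(M,c)$ \emph{bad} if it satisfies the hypotheses of Lemma \ref{finite} and $c$ bounds chains of every length. If the theorem fails, then $(X,\lambda)$ is bad.

Let $(M,c)$ be bad. For each $d\geq1$, choose a chain of length $d+1$ and cut $M$ along its bottom stage $\Sigma$. This gives a pair $(M',c')$, where $c'$ is a nonseparating curve in $\Sigma^+$ or $\Sigma^-$ which bounds a chain of length $d$. The manifold $M'$ is irreducible. The curve $c'$ is not null-homotopic, because $\Sigma$ is $\pi_1$-injective.

The curve $c'$ is null-homologous in $M'$. Two curves in $\partial M'$ that are null-homologous in $M'$ have algebraic intersection number zero. In a punctured torus, two nonseparating simple closed curves with algebraic intersection number zero are isotopic. So the triple $(M',\Sigma^+,\Sigma^-)$ admits at most two choices of $c'$, up to isotopy.

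By Lemma \ref{finite}, one homeomorphism type of $(M',c')$ therefore occurs for infinitely many $d$. A pair of that type is bad. Repeating this step indefinitely produces a grope hierarchy for $(X,\lambda)$, which contradicts Theorem \ref{main}.\done

\section{Finite gropes of arbitrary genus}

In this section $X$ is orientable, so that every stage has two sides.

\subsection{An explicit bound}
Define a number $w(G)$ by a recursion like that for the class. A circle has $w=0$, and otherwise
$$w(G)=\min_i\left(1+\Big\lceil\frac{w(A_i)}2\Big\rceil+\Big\lceil\frac{w(B_i)}2\Big\rceil\right).$$
A symmetric grope of height $h\geq1$ has $w=2h-1$. If just one curve of each dual pair on the bottom stage carries a symmetric grope of height $h\geq1$, then $w\geq h+1$.

\begin{theorem}\label{height}
Let $X$ be compact and orientable, with a triangulation by $t$ tetrahedra in which $\lambda$ is short. If $\lambda$ bounds a grope $G$ with $w(G)>6t+1$, then $\lambda$ bounds a disk. In particular this holds if $G$ is symmetric of height greater than $3t+1$.
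\end{theorem}

For a knot with a diagram of $c$ crossings, one can take $t=O(c)$. Add at most $c$ curls to make the writhe zero, and triangulate the exterior with a bounded number of tetrahedra per crossing, so that the blackboard longitude is a full subcomplex.

\begin{definition}
A \emph{fan of length $w$} consists of disjoint, properly embedded, orientable surfaces $F_1,\ldots,F_w$ and compact submanifolds $Z_1,\ldots,Z_{w-1}$ with disjoint interiors, such that:
\begin{enumerate}
\item the $\partial F_i$ are parallel copies of $\lambda$, in this order;
\item $\partial Z_i$ consists of $F_i$, $F_{i+1}$ and the annulus between their boundaries;
\item the images of $H_1(F_i)$ and $H_1(F_{i+1})$ in $H_1(Z_i)$ meet only in $0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{fan}
A regular neighborhood of a grope $G$ bounded by $\lambda$ contains a fan of length $w(G)$.
\end{lemma}

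\pf We induct on the number of levels. Suppose first that the bottom stage $\Sigma$ has genus one, with gropes $A,B$ attached along $\alpha,\beta$. These curves cross, so if neither $A$ nor $B$ is a circle, they leave $\Sigma$ on opposite sides. Take a product neighborhood $\Sigma\times[-1,1]$, with $A$ on the positive side and $B$ on the negative side.

Put $p=\lceil w(A)/2\rceil$. We construct $p$ surfaces on the positive side; if $p=0$ there is nothing to do. By induction, a neighborhood of $A$ outside $\Sigma\times(-1,1)$ contains a fan $E_1,\ldots,E_{2p-1}$, with regions $Y_1,\ldots,Y_{2p-2}$. Thicken the middle surface $E_p$ to a thin product. For $1\leq s\leq p$, let $U_s$ be the union of this product with the $s-1$ regions on each side of it. It meets $\Sigma\times\{1\}$ in an annulus $a_s\times\{1\}$ about $\alpha$. Put
$$V_s=\Big(\Sigma\times\Big[0,\frac s{p+1}\Big]\Big)\cup\big(a_s\times[0,1]\big)\cup U_s .$$
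The frontier of $V_s$ consists of $\Sigma\times\{0\}$ and a surface $F_s^+$, and the $F_s^+$ are disjoint. Each $F_s^+$ is a pair of pants with copies of $E_{p-s+1}$ and $E_{p+s-1}$ attached. Its first homology is carried by those two surfaces.

The region between $\Sigma$ and $F_1^+$ is $V_1\simeq\Sigma\cup_\alpha E_p$, and
$$H_1(V_1)=\mathbb Z\beta\oplus H_1(E_p).$$
The image of $H_1(\Sigma)$ is the first summand and the image of $H_1(F_1^+)$ is the second. So condition 3 holds here.

The region between $F_s^+$ and $F_{s+1}^+$ is a thickened pair of pants with $Y_{p-s}$ and $Y_{p+s-1}$ attached along annuli. The cores of these annuli bound in the respective $Y$'s. So the first homology of the region is
$$H_1(Y_{p-s})\oplus H_1(Y_{p+s-1}),$$
and condition 3 follows from the same condition for the two summands.

The same construction gives $\lceil w(B)/2\rceil$ surfaces on the negative side. Together with $\Sigma$ and the $F_s^+$, they form a fan of length $w(G)$.

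If $\Sigma$ has higher genus, cut it along arcs into punctured tori, each containing one dual pair. Thickening the arcs to disks cuts the neighborhood of $G$ into neighborhoods of gropes $G_i$ with genus one bottom stages, and $w(G)=\min_i w(G_i)$. Truncate their fans to length $w(G)$ and match them up along the disks. The resulting surfaces and regions are boundary connected sums, so their first homology groups are direct sums. Condition 3 is therefore preserved.\done

\begin{lemma}\label{stillfan}
A compression takes a fan to a fan.
\end{lemma}

\pf Only condition 3 needs checking. Let $Z$ be a region between surfaces $F$ and $F_*$, and suppose that $F$ is compressed to $F'$ along a disk $D$. Every class in $H_1(F')$ is represented by a cycle lying in $F\cap F'$. Suppose that such a cycle $x$ is homologous in $Z'$ to a cycle $y$ in $F_*$.

If $D\subset Z$, then $Z'$ is $Z$ cut along $D$, and $H_1(Z')\to H_1(Z)$ is injective. We have $x=y$ in $H_1(Z)$. So $y$ vanishes there, and hence in $H_1(Z')$.

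Otherwise $Z'$ is $Z$ with a $2$-handle attached along $\partial D$. Then $y=x+m[\partial D]$ in $H_1(Z)$ for some integer $m$. The right side comes from $F$. So $y$ vanishes in $H_1(Z)$, and hence in $H_1(Z')$.\done

\noindent\emph{[Proof of Theorem \ref{height}]}
Take a fan of length $w(G)$ whose boundary curves are so close to $\lambda$ that they are short. Apply Lemma \ref{normal}. By Lemma \ref{stillfan} we still have a fan.

Each $Z_i$ has a component containing the annulus between $\partial F_i$ and $\partial F_{i+1}$. There are $w(G)-1>6t$ of these components, so one of them is an $I$-bundle. Its horizontal boundary contains two distinct surfaces, $S\subset F_i$ and $S_*\subset F_{i+1}$, so it is a product $S\times I$.

The groups $H_1(S)$ and $H_1(S_*)$ then inject into $H_1(Z_i)$ with the same image. Condition 3 forces $H_1(S)=0$. Hence $S$ is a disk, and its boundary is parallel to $\lambda$.\done

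\subsection{Small knots}
Write $\gamma_n$ for the $n$th term of the lower central series. If $S$ is a Seifert surface in a knot exterior $X$, write $X_S$ for $X$ cut along $S$. The next lemma applies to every knot and every grope.

\begin{lemma}\label{seifert}
If a knot in $S^3$ bounds a grope of class $n$, then it has an incompressible Seifert surface $S$ such that $\lambda\in\gamma_n\pi_1X_S$.
\end{lemma}

\pf Let $N$ be a regular neighborhood of the grope in $X$, so that $\lambda\in\gamma_n\pi_1N$. Each grope attached to the bottom stage leaves it on one side. So the frontier of $N$ consists of two disjoint surfaces, each bounded by one copy of $\lambda$.

Compress the frontier until it is incompressible. At each step, the homomorphism $r$ of Lemma \ref{free} shows that $\lambda$ still lies in $\gamma_n\pi_1N$. At the end, let $S$ be a component of the frontier with nonempty boundary. It is an incompressible Seifert surface, and $N\subset X_S$.\done

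A knot is \emph{small} if every closed incompressible surface of positive genus in its exterior is boundary parallel. By a theorem of Wilson [W], a small knot has only finitely many incompressible Seifert surfaces up to isotopy.

\begin{theorem}\label{small}
For every nontrivial small knot in $S^3$ there is an $n$ such that the knot bounds no grope of class $n$ or more.
\end{theorem}

\pf Let $S$ be an incompressible Seifert surface. Compress $\partial X_S$ into $X_S$ as far as possible. If a surface of positive genus remained, it would be incompressible in $X_S$, and hence in $X$. It would miss $S$, so it could not be boundary parallel. Thus only spheres remain, and $X_S$ is a handlebody.

Free groups are residually nilpotent, and $\lambda\neq1$. So $\lambda\notin\gamma_n\pi_1X_S$ for all large $n$. By Wilson's theorem, one $n$ serves for all $S$. Now apply Lemma \ref{seifert}.\done

\section{How sharp the results are}

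Compactness cannot be dropped from Theorem \ref{main}. Attaching a stage to a grope is an amalgamation along an infinite cyclic group, so every stage of an infinite grope is $\pi_1$-injective in it. An open thickening of the grope is thus a $3$-manifold in which every stage is incompressible. The complement of the Alexander horned ball is the familiar example.

The bounds in Theorems \ref{genusone} and \ref{height} must depend on the knot. Let $D(J)$ be the boundary of a standard punctured torus whose two untwisted bands have each been tied into a knot $J$. Its exterior is the exterior of the Borromean rings with two copies of the exterior of $J$ glued in. So $D(J)$ is nontrivial whenever $J$ is. If $J$ bounds a symmetric grope of height $h$, then $D(J)$ bounds one of height $h+1$. Starting from the trefoil, we obtain nontrivial knots bounding genus one symmetric gropes of every height. The evident triangulations of these examples grow exponentially with $h$, and we do not know whether the linear bound of Theorem \ref{height} has the right order.

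Finally, our arguments stop short of Freedman's first conjecture for a general knot. If only one curve in each dual pair of every stage carries a grope, then $w(G)\leq2$ whatever the class, and Theorem \ref{height} gives nothing. If in addition the stages have higher genus, they may be compressible, and homology no longer determines their attaching curves. The passage from finite gropes to a hierarchy in section 5 then breaks down.

\bigskip
\footnotesize
\noindent{\bf Bibliography}

\medskip\noindent
[B] G. Baumslag, \emph{On generalised free products}, Math. Z. {\bf 78} (1962), 423--438

\medskip\noindent
[CC] A. Carmi and E. Cohen, \emph{On trivial Jones--Vassiliev polynomials}, preprint, arXiv:2606.22410

\medskip\noindent
[C1] J. Conant, \emph{A knot bounding a grope of class $n$ is $\lceil n/2\rceil$-trivial}, arXiv:math/9907158

\medskip\noindent
[C2] J. Conant, \emph{Gropes and the rational lift of the Kontsevich integral}, arXiv:math/0404270

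\medskip\noindent
[CT] J. Conant and P. Teichner, \emph{Grope cobordism of classical knots}, Topology {\bf 43} (2004), 119--156

\medskip\noindent
[GT] S. Garoufalidis and P. Teichner, \emph{On knots with trivial Alexander polynomial}, J. Differential Geom. {\bf 67} (2004), 167--193

\medskip\noindent
[Gr] K. W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) {\bf 7} (1957), 29--62

\medskip\noindent
[H] W. Haken, \emph{Some results on surfaces in $3$-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98

\medskip\noindent
[He] J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies {\bf 86}, Princeton Univ. Press, 1976

\medskip\noindent
[KL] E. Kalfagianni and X.-S. Lin, \emph{Regular Seifert surfaces and Vassiliev knot invariants}, arXiv:math/9804032

\medskip\noindent
[M1] D. R. McMillan, Jr., \emph{Compact, acyclic subsets of three-manifolds}, Michigan Math. J. {\bf 16} (1969), 129--136

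\medskip\noindent
[M2] D. R. McMillan, Jr., \emph{Acyclicity in three-manifolds}, Bull. Amer. Math. Soc. {\bf 76} (1970), 942--964

\medskip\noindent
[W] R. T. Wilson, \emph{Knots with infinitely many incompressible Seifert surfaces}, J. Knot Theory Ramifications {\bf 17} (2008), 537--551; arXiv:math/0604001

\end{document}
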